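\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true]{hyperref}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\hk{hyper-K\"ahler}
\def\cX{\mathscr{X}}
\def\cA{\mathcal{A}}
\def\cW{\mathcal{W}}
\def\rO{\mathrm{O}}
\def\SO{\mathrm{SO}}
\def\SL{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\id}{id}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\begin{document}

\title[Monodromy and automorphisms in families]{Generating the monodromy group by automorphisms in families of hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

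\begin{abstract}
In any nontrivial polarized family of hyper-K\"ahler manifolds with $b_2\ge 6$ over a disk, however small, the automorphisms of the fibers generate a finite index subgroup of the monodromy group of the whole deformation class. For K3 surfaces, every monodromy operator is a product of a bounded number of involutions of fibers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a \hk\ manifold: a compact, simply connected K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form. Two groups act naturally on the lattice $\Lambda=H^2(X,\Z)$. The monodromy group $\Mon^2(X)$ depends only on the deformation class, and it is an arithmetic subgroup of $\rO(3,b_2-3)$. The group $\Aut(X)$ depends on the complex structure, and it is often trivial. The Torelli theorem describes the image of the second group in terms of the first. This paper goes in the opposite direction: we recover the monodromy group, up to finite index, from automorphisms.

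The automorphisms that we use are those which appear when $X$ moves in a family. Oguiso \cite{Ogu03} discovered that the fibers with infinite automorphism group are dense in every nontrivial family of projective K3 surfaces over a disk. Denisi, Onorati, Rizzo and Viktorova \cite{DORV26} obtained the same conclusion for the group $\Bir$ in all known deformation classes. Their theorem was extended to all classes with $b_2\ge 6$ by Amerik, Soldatenkov and Verbitsky \cite{ASV26}, and in \cite{DOORV26} the birational maps were chosen of positive algebraic entropy. Whether $\Bir$ can be replaced by $\Aut$ is asked in \cite[Remark 1.3]{ASV26}, where the difficulty is related to the Zilber--Pink conjecture.

These results concern one fiber at a time. Over a disk $\Delta$, however, the cohomology groups of all fibers are canonically identified, so it makes sense to compose automorphisms of different fibers. The family itself has no monodromy, and its period map can have an arbitrarily small image. We show that its fibers nevertheless carry enough automorphisms to produce almost every monodromy operator.

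Throughout, $\varphi\colon\cX\to\Delta$ is a smooth proper family of \hk\ manifolds, with a marking that identifies each $H^2(\cX_t,\Z)$ with $\Lambda$ and each $\Mon^2(\cX_t)$ with a group $\Mon\subset\rO(\Lambda)$. The family is \emph{nontrivial} if its period map is not constant. It is \emph{polarized} by $\ell\in\Lambda$ if $\ell$ is ample on every fiber. We say that $\Lambda$ has \emph{Witt index $3$} if $\Lambda_\Q$ has a totally isotropic subspace of dimension $3$. This holds for all known deformation classes and, by Meyer's theorem, whenever $b_2\ge 9$.

\begin{thm}\label{thm:main1}
Assume that $b_2\ge 6$. There is a finite index subgroup $\Gamma^0\subset\Mon$, depending only on $\Mon$ and $\ell$, with the following property. For every nontrivial family $\varphi\colon\cX\to\Delta$ polarized by $\ell$, every $g\in\Gamma^0$ can be written as
\[
g=f_1^*\circ\dots\circ f_m^*,\qquad f_i\in\Aut(\cX_{t_i}),\quad t_i\in\Delta,
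\]
where each $f_i$ has positive topological entropy. If $\Lambda$ has Witt index $3$, then one can take $m\le C$, for a constant $C$ depending only on $\Mon$ and $\ell$.
\end{thm}

The family need not be algebraic, and nothing is assumed about the Picard numbers of its fibers. Neither $\Gamma^0$ nor $C$ changes when the disk shrinks. For most of the known deformation classes, the dependence on $\ell$ disappears too.

\begin{thm}\label{thm:main2}
Fix one of the deformation classes $\mathrm{K3}$, $\mathrm{K3}^{[n]}$, $\mathrm{OG6}$, $\mathrm{OG10}$. There are a constant $C$ and a subgroup $\Gamma^1\subset\Mon$ of index at most $2$ with the following property. For every nontrivial polarized family $\varphi\colon\cX\to\Delta$ in this class, every element of $\Gamma^1$ is a product of at most $C$ involutions of $\Lambda$, each induced by an automorphism of a fiber. For K3 surfaces, $\Gamma^1=\Mon=\rO^+(\Lambda)$.
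\end{thm}

The geometric input for both theorems is a way of making a prescribed class ample. It also shows that every type of polarization occurs in every family.

\begin{thm}\label{thm:main3}
Let $\varphi\colon\cX\to\Delta$ be a nontrivial polarized family with $b_2\ge 6$. Let $h\in\Lambda$ have positive square and let $\Gamma\subset\rO(\Lambda)$ have finite index. Then the set of $t$ such that $\cX_t$ has an ample class in the orbit $\Gamma h$ is dense in $\Delta$.
\end{thm}

A by-product of Theorem \ref{thm:main1} is a positive answer to the question of \cite{ASV26}.

\begin{cor}\label{cor:aut}
In a nontrivial family of projective \hk\ manifolds with $b_2\ge 6$ over a disk, the fibers with a biregular automorphism of positive topological entropy are dense.
\end{cor}

We outline the argument. Choose an isotropic class $e\in\Lambda$ that is algebraic on some fiber, and a class $w\in e^\perp$ of positive square. For large $k$, the class $w+ke$ is algebraic on a nearby fiber $\cX_{t_k}$. Arithmetic progressions of classes are used to find special fibers in \cite[Section 4]{DORV26}, following \cite{Ogu03}. The difficulty is that $\cX_{t_k}$ may have further algebraic classes, whose walls could prevent $w+ke$ from being ample. We show that such a wall forces one of finitely many analytic functions of $k$ to take an integer value, and deduce that $w+ke$ is ample for almost all $k$, provided that $w$ is well chosen. The Torelli theorem then gives an automorphism of $\cX_{t_k}$. The quotient of two of these automorphisms is unipotent, and the theory of arithmetic groups finishes the proof. The method needs an isotropic vector in $w^\perp$, and we do not treat $b_2\le 5$.

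The next two examples illustrate the theorems and their limits.

\begin{ex}\label{ex:intro}
\leavevmode
\begin{enumerate}
\item Take a small disk in a non-isotrivial pencil of smooth quartic surfaces. By Theorem \ref{thm:main3}, a dense set of its members are double covers of the plane branched along a smooth sextic. The involutions in the proof of Theorem \ref{thm:main2} are their covering involutions. Thus every element of $\rO^+(\Lambda)$ is a product of at most $C$ of them, where $C$ is an absolute constant.
\item In general, $\Gamma^0$ has to depend on $\ell$. Consider a family of fourfolds of generalized Kummer type whose fibers all have Picard number at most $2$. Suppose that $\ell$ is primitive and that a prime $p\ge 5$ divides $\ell^2$. Then the automorphisms of the fibers generate a subgroup of index at least $p$ in $\Mon$. This is checked at the end of Section \ref{sec:gen}.
\end{enumerate}
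\end{ex}

\section{Preliminaries}

From now on, $\Lambda$ is a lattice of signature $(3,b-3)$ with $b\ge 6$. We write $(x,y)$ for its bilinear form and $x^2=(x,x)$. Isotropic vectors are nonzero by convention.

\subsection{Lattices and transvections}

For $w^2\neq 0$, let $s_w(x)=x-2(x,w)w/w^2$. We denote by $\rO^+(\Lambda)$ the group of isometries preserving the orientation of positive definite $3$-spaces, and by $\widetilde\rO(\Lambda)$ the group of isometries acting trivially on $\Lambda^\vee/\Lambda$. We put $\widetilde{\SO}{}^+(\Lambda)=\SO(\Lambda)\cap\rO^+(\Lambda)\cap\widetilde\rO(\Lambda)$.

For an isotropic vector $e\in\Lambda_\Q$ and a rational vector $u\in e^\perp$, the \emph{Eichler transvection} is the isometry
\[
E_{e,u}(x)=x+(x,u)e-(x,e)u-\tfrac12u^2(x,e)e
\]
of $\Lambda_\Q$. It depends only on $u$ modulo $\Q e$, and
\[
E_{e,u}E_{e,v}=E_{e,u+v},\qquad E_{ce,u}=E_{e,cu},\qquad gE_{e,u}g^{-1}=E_{ge,gu}.
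\]
Every finite index subgroup of $\rO(\Lambda)$ contains a positive power of $E_{e,u}$.

If $w\in e^\perp$ and $w^2\ne0$, then $w+je=E_{e,jw/w^2}(w)$. Since $s_w$ fixes $e$ and changes the sign of $w$, it follows that
\begin{equation}\label{eq:refl}
s_{w+je}\,s_w=E_{e,jw/w^2}\,s_wE_{e,-jw/w^2}\,s_w=E_{e,2jw/w^2}.
\end{equation}

We use the following facts on arithmetic groups.
\begin{itemize}
\item \emph{Borel density} \cite[Chapter 4]{PR94}. If $V$ is a nondegenerate indefinite rational quadratic space of dimension at least $3$, then every arithmetic subgroup of $\SO(V)$ is Zariski dense.
\item \emph{Margulis' normal subgroup theorem} \cite[Chapter IV]{Mar91}. An infinite normal subgroup of a finite index subgroup of $\rO(\Lambda)$ has finite index. This applies because $\mathfrak{so}(3,b-3)$ is simple of real rank $3$.
\item \emph{The Carter--Keller theorem} \cite{CK83}. Every element of $\SL_4(\Z)$ is a product of a bounded number of elementary matrices.
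\item \emph{Kneser's theorem} (\cite{Kne81}; see \cite[Theorem 1.1 and Corollary 1.2]{GHS09}, applied to $\Lambda(-1)$). If $\Lambda$ is even and contains $U^{\oplus3}$, then the products $s_vs_w$ with $v,w\in\Lambda$ and $v^2=w^2=2$ generate $\widetilde{\SO}{}^+(\Lambda)$.
\end{itemize}

Let $\mathcal Q\subset\Lambda_\R$ be the set of isotropic vectors. By an \emph{open cone} in $\mathcal Q$ we mean a nonempty open subset that is stable under positive scalars. Rational vectors are dense in $\mathcal Q$, by Meyer's theorem and stereographic projection. No open cone lies in a hyperplane.

\begin{lem}\label{lem:dense}
Let $\Gamma\subset\rO(\Lambda)$ have finite index and let $e\in\Lambda$ be isotropic. Then every open cone in $\mathcal Q$ meets $\pm\Gamma e$.
\end{lem}

\begin{proof}
Choose a rational vector $e'$ in the cone with $(e,e')\ne0$, and a vector $u\in e'^\perp$ with $u^2\neq0$ and $E_{e',u}\in\Gamma$. Then
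\begin{equation}\label{eq:limit}
\lim_{j\to\infty}j^{-2}E_{e',ju}(e)=-\tfrac12u^2(e,e')\,e',
\end{equation}
which is a nonzero multiple of $e'$.
\end{proof}

The next lemma is responsible for the constant $C$. It belongs to a known circle of ideas: see \cite{ER06} for bounded generation of orthogonal groups, and \cite{BIP08} for the analogous statement for $\SL_n(\Z)$. We include a proof, whose second step is the usual proof of Eichler's criterion \cite[Proposition 3.3]{GHS09}.

\begin{lem}\label{lem:bounded}
Assume that $\Lambda$ has Witt index $3$. Let $G\subset\rO(\Lambda)$ have finite index, and let $\Sigma$ be a generating set of $G$ that is stable under inversion and under conjugation by $G$. Then the word length $\|\cdot\|$ with respect to $\Sigma$ is bounded on $G$.
\end{lem}

\begin{proof}
\emph{Step 1. Every rational transvection $E_{e,u}$ has a positive power that generates a subgroup of $G$ of bounded length.}

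Let $c\in G$ fix $e$, and let $v\in e^\perp$ satisfy $E_{e,v}\in G$. For every $j\in\Z$, the element
\[
E_{e,j(cv-v)}=c\cdot\big(E_{e,jv}\,c^{-1}E_{e,jv}^{-1}\big)
\]
has length at most $2\|c\|$. By Borel density, the vectors $cv-v$ span $e^\perp/\Q e$. Hence a positive multiple of $u$ is, modulo $\Q e$, a finite sum of such vectors. This proves the claim.

\emph{Step 2. Choose a lattice $M=U^{\oplus3}\oplus\langle-2a_1\rangle\oplus\dots\oplus\langle-2a_{b-6}\rangle$ spanning $\Lambda_\Q$. There are transvections $g_1,\dots,g_m\in\rO(M)$ and a finite set $F$ such that $\rO(M)=\langle g_1\rangle\cdots\langle g_m\rangle F$.}

Identify $U^{\oplus3}$ with $\bigwedge^2\Z^4$, and let $H$ be the image of $\SL_4(\Z)$ in $\rO(U^{\oplus3})$. It has finite index, since isogenies map arithmetic groups to arithmetic groups \cite[Theorem 4.1]{PR94}. Elementary matrices act as transvections. By the Carter--Keller theorem, $H$ is therefore a finite product of cyclic groups generated by transvections. This settles the case $M=U^{\oplus3}$.

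We continue by induction on the rank. Write $M=M'\oplus\Z v$ with $v^2=-2a$. Let $e,f$ be a standard basis of the first hyperbolic plane $U_1$. Let $\mathcal E_e$ and $\mathcal E_f$ be the groups formed by the $E_{e,u}$ and the $E_{f,u}$, for $u\in M\cap U_1^\perp$. They are finitely generated abelian subgroups of $\widetilde\rO(M)$. Since $\widetilde\rO(M)$ has finite index in $\rO(M)$, it suffices to prove that
\[
\widetilde\rO(M)\subset H\,\mathcal E_e\,\mathcal E_f\,\mathcal E_e\,\rO(M').
\]

Let $g\in\widetilde\rO(M)$ and $y_0=v/2a\in M^\vee$. By the normal form for alternating integer matrices, $H$ moves any vector of $U^{\oplus3}$ into the second hyperbolic plane. So there is $\eta\in H$ such that $y=\eta gy_0$ is orthogonal to $U_1$. We have $d:=y-y_0\in M\cap U_1^\perp$. The projection $u$ of $-\eta gv$ to $U_1^\perp$ lies in $M$ and satisfies $(y,u)=1$. Using $y^2=y_0^2$, we find
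\[
E_{e,u}(y)=y+e,\qquad E_{f,d}(y+e)=y_0+e,\qquad E_{e,v}(y_0+e)=y_0.
\]
Thus $E_{e,v}E_{f,d}E_{e,u}\eta g$ fixes $v$, and so it belongs to $\rO(M')$.

\emph{Step 3. Conclusion.}

The group $G'=G\cap\rO(M)$ has finite index both in $G$ and in $\rO(M)$. The $\rO(M)$-conjugates of the $g_i$ therefore form finitely many $G'$-conjugacy classes. By Step 1, there is $D\geq 1$ such that all $\rO(M)$-conjugates of all the elements $g_i^{Dj}$, $j\in\Z$, lie in $G'$ and have uniformly bounded length.

Write an element of $G'$ as in Step 2, and divide each exponent by $D$ with remainder. Moving the remainders to the right, we obtain a product of $m$ such conjugates and one element of a fixed finite set. This last element lies in $G'$. Hence the length is bounded on $G'$, and therefore on $G$.
\end{proof}

\subsection{Monodromy operators and ample classes}

Let $\varphi\colon\cX\to\Delta$ be a nontrivial family polarized by $\ell$, and give $\Lambda$ the Beauville--Bogomolov--Fujiki form. Choose a holomorphic map $\sigma\colon\Delta\to\Lambda_\C\smallsetminus\{0\}$ such that $\sigma(t)$ spans $H^{2,0}(\cX_t)$. We set
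\[
H_t=\{x\in\Lambda_\R\mid(x,\sigma(t))=0\},\qquad\Lambda_t=\Lambda\cap H_t,\qquad N=\bigcap_{t\in\Delta}\Lambda_t.
\]
The space $H_t$ has signature $(1,b-3)$, and $\Lambda_t$ is the N\'eron--Severi lattice of $\cX_t$. We have $\Lambda_t=N$ outside a countable subset of $\Delta$. Since $\ell\in N$, the lattice $N$ is nondegenerate, with exactly one positive direction.

We need three facts from \hk\ geometry.
\begin{enumerate}
\item[(H1)] The group $\Mon$ has finite index in $\rO(\Lambda)$ \cite{Ver13,Mark11}.
\item[(H2)] If $g\in\Mon$ preserves the line $\C\sigma(t)$ and maps some K\"ahler class of $\cX_t$ to a K\"ahler class, then $g$ is induced by an automorphism of $\cX_t$ \cite[Theorem 1.3]{Mark11}.
\item[(H3)] There are a set $\cW\subset\Lambda$, the primitive MBM classes, and a constant $B_0$ such that $-B_0\le z^2<0$ for all $z\in\cW$, with the following property. A class $x\in H_t$ with $x^2>0$ and $(x,\ell)>0$ is K\"ahler on $\cX_t$ if and only if no hyperplane $z^\perp$, $z\in\cW\cap\Lambda_t$, meets the closed segment $[\ell,x]$. See \cite{AV15} for the description of the cone, and \cite{AV17} and \cite[Theorem 3.17]{AV20} for the bound.
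\end{enumerate}

\section{Ample classes on the special fibers}\label{sec:ample}

We keep the family of the previous section and put
\[
r=-s_\ell,\qquad B=(\ell^2)^2B_0.
\]
The rational isometry $r$ fixes $\ell$ and preserves $N_\Q$ and every $H_t$. Moreover, $\ell^2\,r(\Lambda)\subset\Lambda$.

Let $\pi\colon\Lambda_\R\to N_\R$ be the orthogonal projection, and let $\cA\subset N_\R$ be the ample cone of a fiber with $\Lambda_t=N$. It is an open convex cone containing $\ell$, and no class of $\cW\cap N$ vanishes at a point of $\cA$. Define
\[
\Omega=\big\{e\in\mathcal Q\ \big|\ \pi(e)\in\cA\cap r\cA,\text{ and }t\mapsto(e,\sigma(t))\text{ has a simple zero in }\Delta\big\}.
\]

\begin{lem}\label{lem:omega}
The set $\Omega$ is an open cone in $\mathcal Q$.
\end{lem}

\begin{proof}
Both conditions are open and invariant under positive scalars, so we only have to find one element. Let $T=N_\R^\perp$, so that $\sigma$ takes values in $T_\C$. Choose $t$ such that $\sigma'(t)\notin\C\sigma(t)$. Since $\sigma^2=0$, the vector $\sigma'(t)$ lies in
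\[
T_\C\cap\sigma(t)^\perp=\C\sigma(t)\oplus(T\cap H_t)_\C.
\]
The space $T\cap H_t$ is negative definite, so it contains a vector $v$ with $(v,\sigma'(t))\ne0$. Scale $v$ so that $v^2=-\ell^2$. Then $\ell+v\in\Omega$.
\end{proof}

Fix $e\in\Omega\cap\Lambda$. We have $(e,\ell)=(\pi(e),\ell)>0$. The space
\[
L=N_\Q\cap e^\perp
\]
is negative definite, possibly zero, because it is orthogonal to the ample class $\pi(e)$. The following condition will rule out the walls that lie in the span of $N$ and $w+ke$.

\begin{defin}\label{def:adm}
A vector $w\in\Lambda\cap e^\perp$ with $w^2>0$ is \emph{admissible} for $e$ if there is no pair $(\alpha,x)$, with $0\ne\alpha\in\Q$ and $0\ne x\in L$, such that
\begin{equation}\label{eq:adm}
x+\alpha w\in\Lambda+\Q e,\qquad x^2\ge-B,\qquad\alpha^2w^2\le B,\qquad|\alpha\,(x+\alpha w,w)|\le B.
\end{equation}
\end{defin}

\begin{lem}\label{lem:adm}
Let $w\in\Lambda\cap e^\perp$ have positive square, and let $G$ be a finite index subgroup of the stabilizer of $e$ in $\rO(\Lambda)$. Then the orbit $Gw$ contains an admissible vector.
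\end{lem}

\begin{proof}
We work in the rational space $V=e^\perp/\Q e$, of signature $(2,b-4)$. Let $\overline\Lambda\subset V$ be the image of $\Lambda\cap e^\perp$. Being definite, $L$ embeds in $V$. Its orthogonal complement has two positive directions, and $w\notin L$. We can therefore choose $a\in\Lambda\cap e^\perp$, orthogonal to $L$, such that $a^2>0$, such that $m:=(a,w)\ne0$, and such that $a$ and $w$ are independent in $V$.

Let $G_a\subset G$ be the stabilizer of $a$. Suppose that $w'\in G_aw$ is not admissible, and let $(\alpha,x)$ satisfy \eqref{eq:adm} for $w'$. Pairing $x+\alpha w'\in\overline\Lambda$ with $a$ gives $\alpha\in\frac1m\Z$, and then $x\in\frac1m\overline\Lambda$. By the second and third conditions in \eqref{eq:adm}, the pair $(\alpha,x)$ belongs to a finite set that does not depend on $w'$. By the last condition, so does the number $(x,w')\in\frac1m\Z$. Hence the non-admissible vectors of $G_aw$ lie in finitely many affine hyperplanes
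\[
(x,\cdot)=\text{constant},\qquad 0\ne x\in L.
\]

Let $V_a=a^\perp\subset V$. It has signature $(1,b-4)$, it contains $L$, and the projection of $w$ to $V_a$ is nonzero. The representation of $\SO(V_a)$ on $V_a$ is irreducible and nontrivial. So, for $0\neq x\in L$, the function $g\mapsto(x,gw)$ is not constant on the irreducible variety $\SO(V_a)$. The image of $G_a$ in $\rO(V_a)$ contains an arithmetic subgroup of $\SO(V_a)$, which is Zariski dense. Hence some vector of $G_aw$ avoids all the hyperplanes.
\end{proof}

The next proposition is the central step of the paper. Its treatment of analytic functions with many integer values is modelled on the classical proofs of Hilbert's irreducibility theorem.

\begin{prop}\label{prop:key}
Let $e\in\Omega\cap\Lambda$, let $w$ be admissible for $e$, and put $w_k=w+ke$. For all $k$ in a set of positive integers of natural density one, there is $t_k\in\Delta$ such that both $w_k$ and $r(w_k)$ are ample on $\cX_{t_k}$.
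\end{prop}

\begin{proof}
Let $t_\infty$ be a simple zero of $(e,\sigma(t))$. In the hyperbolic space $H_{t_\infty}$, a positive vector is never orthogonal to an isotropic one. Hence $(w,\sigma(t_\infty))\ne0$, and
\[
\zeta(t)=-\frac{(e,\sigma(t))}{(w,\sigma(t))}
\]
is a local coordinate centered at $t_\infty$. We only consider large $k$, and we define $t_k$ by $\zeta(t_k)=1/k$. Then $w_k\in\Lambda_{t_k}$ and $t_k\to t_\infty$. Also, $w_k^2=w^2>0$ and
\[
c_k:=(\ell,w_k)\longrightarrow+\infty.
\]

Call $k$ \emph{bad} if there is a class
\begin{equation}\label{eq:bad}
z\in\Lambda_{t_k}\smallsetminus N\quad\text{with}\quad-B\le z^2<0\quad\text{and}\quad(z,\ell)\ge0\ge(z,w_k).
\end{equation}
Up to the sign of $z$, the last condition says that $z^\perp$ meets $[\ell,w_k]$.

\medskip
\emph{Step 1. There is a finite set $Z\subset\Lambda$, independent of $k$, such that every $z$ as in \eqref{eq:bad} lies in $Z+\Z e$.}

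Let $K\subset H_{t_k}$ be the hyperbolic plane spanned over $\R$ by $\ell$ and $w_k$. Write
\[
z=z_K+y,\qquad z_K=a\ell+\alpha w_k,\qquad y\in H_{t_k}\cap K^\perp.
\]
The vector $z_K$ is orthogonal to a point of $[\ell,w_k]$, which has positive square, so $z_K^2\le0$. We also have $y^2\le0$. Hence both squares lie in $[-B,0]$. The spaces $H_t\cap\ell^\perp$ are negative definite and vary continuously with $t$. Since $t_k\to t_\infty$, the vector $y$ stays in a bounded subset of $\Lambda_\R$.

Next we bound $a$ and $\alpha$. We may assume that $c_k^2\ge4\ell^2w^2$. The inequalities in \eqref{eq:bad} read
\[
a\ell^2+\alpha c_k\ge0\ge ac_k+\alpha w^2.
\]
They give $\alpha(c_k^2-\ell^2w^2)\ge0$, so $\alpha\ge0$, and then $a\le0$. With $\mu=|a|\alpha c_k$, they also give $a^2\ell^2\le\mu$ and $\alpha^2w^2\le\mu$. The product of $a^2\ell^2$ and $\alpha^2w^2$ equals $\mu^2\ell^2w^2/c_k^2\le\mu^2/4$, so one of the two is at most $\mu/2$. Therefore
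\[
-B\le z_K^2=a^2\ell^2+\alpha^2w^2-2\mu\le-\mu/2.
\]
Thus $\mu\le2B$, and $a$ and $\alpha$ are bounded. It follows that the lattice vector
\[
z-\lfloor\alpha k\rfloor e=a\ell+\alpha w+y+(\alpha k-\lfloor\alpha k\rfloor)e
\]
is bounded, which proves the claim.

\medskip
\emph{Step 2. The bad integers have density zero.}

Suppose not. By Step 1, there are $z_0\in Z$ and a set $S$ of positive upper density such that, for each $k\in S$, some class $z_k=z_0+j_ke$ with $j_k\in\Z$ satisfies \eqref{eq:bad}. Near $t_\infty$, expand
\[
\frac{(z_0,\sigma(t))}{(w,\sigma(t))}=g(\zeta)=\alpha+\beta\zeta+O(\zeta^2),\qquad\alpha,\beta\in\C.
\]
From here on, $\alpha$ denotes this constant term. The equation $(z_k,\sigma(t_k))=0$ becomes
\[
j_k=k\,g(1/k)=\alpha k+\beta+O(1/k)\qquad(k\in S).
\]
In particular $\alpha$ and $\beta$ are real. If $\alpha$ were irrational, the sequence $\alpha k+\beta$ would be equidistributed modulo $1$. It could then not tend to $0$ modulo $1$ along a set of positive upper density. So $\alpha\in\Q$.

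The rational numbers $j_k-\alpha k$ now have bounded denominators and converge to $\beta$. Hence $\beta\in\Q$, and $j_k=\alpha k+\beta$ for all large $k\in S$. The identity theorem gives $g(\zeta)=\alpha+\beta\zeta$. In other words, the rational vector
\[
x=z_0-\alpha w+\beta e
\]
is orthogonal to $\sigma(t)$ for $t$ near $t_\infty$, and hence for all $t$. We have shown that
\[
z_k=x+\alpha w_k,\qquad x\in N_\Q,
\]
for all large $k\in S$. Here $\alpha\ne0$ because $z_k\notin N$, and $x\ne0$ because $z_k^2<0$.

The numbers
\[
z_k^2=x^2+2\alpha(x,w)+2\alpha k(x,e)+\alpha^2w^2
\]
are bounded, so $(x,e)=0$, that is, $x\in L$. For large $k$, the number $(z_k,\ell)=\alpha k(e,\ell)+O(1)$ is nonzero and has the sign of $\alpha$. By \eqref{eq:bad}, we get $\alpha>0$ and $(x+\alpha w,w)=(z_k,w_k)\le0$. In the identity
\[
z_k^2=x^2+2\alpha\,(x+\alpha w,w)+(-\alpha^2w^2),
\]
all three terms on the right are thus nonpositive, so each is at least $-B$. Finally, $x+\alpha w=z_0+\beta e\in\Lambda+\Q e$. The pair $(\alpha,x)$ satisfies \eqref{eq:adm}, which contradicts the admissibility of $w$.

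\medskip
\emph{Step 3. If $k$ is large and not bad, then $w_k$ and $r(w_k)$ are ample on $\cX_{t_k}$.}

Both classes are rational and lie in $H_{t_k}$. They have positive square and pair positively with $\ell$. We check the criterion (H3). Let $z\in\cW\cap\Lambda_{t_k}$.

Suppose that $z\in N$. Since $\pi(w_k)/k\to\pi(e)$, the classes $\pi(w_k)$ and $\pi(r(w_k))=r(\pi(w_k))$ lie in $\cA$ for large $k$. Hence $(z,\ell)$, $(z,w_k)$ and $(z,r(w_k))$ are nonzero and have the same sign.

Suppose that $z\notin N$. Since $k$ is not bad, $z^\perp$ misses $[\ell,w_k]$. The class $z'=\ell^2\,r(z)$ also lies in $\Lambda_{t_k}\smallsetminus N$, and $-B\le z'^2<0$. So $z'^\perp$ misses $[\ell,w_k]$ as well. Applying $r$, we see that $z^\perp$ misses $[\ell,r(w_k)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
The hypotheses are inherited by every smaller disk, so it is enough to find one fiber. The lattice $h^\perp$ is indefinite of rank at least $5$. By Meyer's theorem it contains an isotropic vector $e_0$. Lemmas \ref{lem:dense} and \ref{lem:omega} give $\gamma\in\Gamma$ such that $e=\pm\gamma e_0$ lies in $\Omega$.

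Apply Lemma \ref{lem:adm} to $\gamma h$ and to the stabilizer of $e$ in $\Gamma$. We obtain an admissible vector $w\in\Gamma h$. For all multiples $k$ of a suitable positive integer, $E_{e,kw/w^2}$ lies in $\Gamma$, and so $w+ke\in\Gamma h$. These multiples have positive density, so Proposition \ref{prop:key} applies to one of them.
\end{proof}

\section{The group generated by the automorphisms of the fibers}\label{sec:gen}

We treat Theorems \ref{thm:main1} and \ref{thm:main2} together, by choosing a vector $h\in\Lambda$ and an involution $\varepsilon\in\rO(\Lambda_\Q)$ in one of two ways.
\begin{enumerate}
\item[(A)] The deformation class is arbitrary, $h=\ell$, and $\varepsilon=s_\ell$.
\item[(B)] The deformation class is as in Theorem \ref{thm:main2}, $h^2=2$, and $\varepsilon=-\id$.
\end{enumerate}
In case (B), the lattice $\Lambda$ is even and contains $U^{\oplus3}$. For K3 surfaces, OG6 and OG10 one has $\Mon=\rO^+(\Lambda)$. For $\mathrm{K3}^{[n]}$, the group $\Mon$ consists of the elements of $\rO^+(\Lambda)$ that act as $\pm\id$ on $\Lambda^\vee/\Lambda$. See \cite[Section 9]{Mark11}, \cite{MR21} and \cite{Ono22}. In particular, $-s_w\in\Mon$ whenever $w\in\Lambda$ has square $2$.

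In both cases, then, $s_h\varepsilon\in\Mon$. By (H1), the group
\[
\Gamma=\Mon\cap\,\varepsilon\Mon\varepsilon
\]
has finite index in $\rO(\Lambda)$. For $w=\gamma h$ with $\gamma\in\Gamma$, we have
\begin{equation}\label{eq:mon}
s_w\varepsilon=\gamma\,(s_h\varepsilon)\,(\varepsilon\gamma^{-1}\varepsilon)\in\Mon.
\end{equation}

We first define $\Gamma^0$, without reference to any family. Choose an isotropic vector $e_0\in\Lambda\cap h^\perp$. After replacing $e_0$ by a multiple, we may assume that $E_{e_0,u/h^2}\in\Gamma$ for all $u\in\Lambda\cap e_0^\perp$. By conjugation,
\begin{equation}\label{eq:level}
E_{e,u/h^2}\in\Gamma\qquad\text{for all }e\in\Gamma e_0\text{ and }u\in\Lambda\cap e^\perp.
\end{equation}
Write $\Gamma_e$ for the stabilizer of $e$ in $\Gamma$. Let $P$ be the subgroup of $e_0^\perp/\Q e_0$ generated by the orbit $\Gamma_{e_0}h$. It is generated by finitely many elements of this orbit, say $\nu$ of them. For $e=\gamma e_0$, the group $P_e=\gamma P$ does not depend on the choice of $\gamma\in\Gamma$, and it is stable under $\Gamma_e$. Set
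\[
\Sigma=\{E_{e,2u/h^2}\mid e\in\Gamma e_0,\ u\in P_e\},\qquad\Gamma^0=\langle\Sigma\rangle.
\]
By \eqref{eq:level}, $\Sigma$ is a subset of $\Gamma$. It is stable under inversion and under conjugation by $\Gamma$, and it contains the element $E_{e_0,2h/h^2}$ of infinite order. By Margulis' theorem, \emph{$\Gamma^0$ has finite index in $\Gamma$}.

Now let $\varphi\colon\cX\to\Delta$ be a nontrivial family polarized by $\ell$. We call an element of $\Mon$ \emph{realized} if it is induced by an automorphism of a fiber, and if moreover
\begin{itemize}
\item in case (A), this automorphism has positive topological entropy;
\item in case (B), the element has the form $-s_w$ with $w\in\Lambda$ and $w^2=2$.
\end{itemize}
The inverse of a realized element is realized.

\begin{lem}\label{lem:two}
Let $e\in\Omega\cap\pm\Gamma e_0$, and let $w\in\Gamma h$ be admissible for $e$. For every $j\in\Z$, the transvection $E_{e,2jw/h^2}$ is a product of two realized elements.
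\end{lem}

\begin{proof}
By \eqref{eq:level}, the vector $w_k=w+ke=E_{e,kw/h^2}(w)$ lies in $\Gamma h$ for every $k$. So $g_k=s_{w_k}\varepsilon$ lies in $\Mon$, by \eqref{eq:mon}. Let $k$ be a large element of the set given by Proposition \ref{prop:key}. We claim that $g_k$ is realized on $\cX_{t_k}$.

In case (B), $g_k$ sends $\sigma(t_k)$ to $-\sigma(t_k)$ and fixes the ample class $w_k$. The claim follows from (H2).

In case (A), $g_k=s_{w_k}s_\ell$ fixes $\sigma(t_k)$ and sends the ample class $r(w_k)$ to the ample class $w_k$. By (H2), it is induced by an automorphism. On the plane spanned by $\ell$ and $w_k$, it has determinant $1$ and trace
\[
\frac{4(\ell,w_k)^2}{\ell^2\,w_k^2}-2>2.
\]
It therefore has an eigenvalue greater than $1$, and the entropy is positive by Yomdin's theorem \cite{Yom87}.

Thus $g_k$ is realized for a set of $k$ of density one. Such a set meets its translate by $j$, so there is $k$ for which $g_k$ and $g_{k+j}$ are both realized. By \eqref{eq:refl},
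\[
g_{k+j}\,g_k^{-1}=s_{w_k+je}\,s_{w_k}=E_{e,2jw/h^2}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sigma}
Every element of $\Sigma$ is a product of at most $4\nu+4$ realized elements.
\end{prop}

\begin{proof}
Let $x=E_{e,2u/h^2}$, with $e\in\Gamma e_0$ and $u\in P_e$.

Assume first that $e$ or $-e$ lies in $\Omega$. Since $E_{-e,v}=E_{e,-v}$, the sign plays no role when we apply Lemma \ref{lem:two}. The group $P_e$ is generated by the classes of $\nu$ vectors $v_1,\dots,v_\nu\in\Gamma h\cap e^\perp$. For an integer $D\ge1$, apply Lemma \ref{lem:adm} to the subgroup of $\Gamma_e$ acting trivially on $P_e/DP_e$. We get admissible vectors $v_i^{(D)}\in\Gamma h$ whose classes lie in $P_e$ and generate $P_e/DP_e$.

The vectors $v_i^{(2)}$ generate a subgroup of full rank in $P_e$. Let $D$ be its index. This subgroup contains $DP_e$, so the $2\nu$ admissible vectors $v_i^{(2)},v_i^{(D)}$ generate $P_e$. Write $u$ as an integral combination of them. By Lemma \ref{lem:two}, $x$ is a product of at most $4\nu$ realized elements.

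Now let $e\in\Gamma e_0$ be arbitrary. By Lemma \ref{lem:dense}, applied to the open cone $\Omega\smallsetminus e^\perp$, there is $e'\in\Omega\cap\pm\Gamma e_0$ with $(e,e')\ne0$. By Lemma \ref{lem:adm}, there is $w\in\Gamma h$ admissible for $e'$. The element $\gamma=E_{e',2jw/h^2}$ lies in $\Gamma$, and it is a product of two realized elements for every $j$. By \eqref{eq:limit}, $\gamma e$ or $-\gamma e$ lies in $\Omega$ when $j$ is large. The first part of the proof then applies to $\gamma x\gamma^{-1}\in\Sigma$, and we obtain the bound $4\nu+4$ for $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Take case (A). The objects $\Gamma^0$, $\Sigma$ and $\nu$ were constructed from $\Mon$ and $\ell$ alone, and $\Gamma^0$ has finite index in $\Mon$. By Proposition \ref{prop:sigma}, every element of $\Gamma^0$ is a product of realized elements.

If $\Lambda$ has Witt index $3$, Lemma \ref{lem:bounded} gives a constant $C_0$ such that every element of $\Gamma^0$ is a product of at most $C_0$ elements of $\Sigma$. We can then take $C=(4\nu+4)C_0$.
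\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Take case (B), where $\Gamma^0$, $\Sigma$ and $\nu$ do not involve $\ell$. As in the previous proof, every element of $\Gamma^0$ is a product of at most $C_1$ realized elements, where $C_1$ depends only on the deformation class.

Let $\Gamma^1\subset\Mon$ be generated by all the involutions $-s_w$ with $w\in\Lambda$ and $w^2=2$. It contains $\Gamma^0$. For each such $w$, Theorem \ref{thm:main3} gives $\gamma\in\Gamma^0$ such that $\gamma w$ is ample on some fiber. By (H2), $-s_{\gamma w}$ is realized. Hence
\[
-s_w=\gamma^{-1}(-s_{\gamma w})\gamma
\]
is a product of at most $2C_1+1$ realized elements. Fix representatives of the finitely many cosets of $\Gamma^0$ in $\Gamma^1$, and write each of them as a product of at most $C_2$ involutions $-s_w$. The constant $C=C_1+(2C_1+1)C_2$ then has the required property.

It remains to compute the index. By Kneser's theorem, $\Gamma^1$ contains $\widetilde{\SO}{}^+(\Lambda)$. The inclusion is strict: $-s_w$ has determinant $-1$ for K3, OG6 and OG10, and it acts nontrivially on $\Lambda^\vee/\Lambda$ for $\mathrm{K3}^{[n]}$ with $n\ge3$. The only exception is $\mathrm{K3}^{[2]}$.

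For K3 and $\mathrm{K3}^{[2]}$, the group $\widetilde{\SO}{}^+(\Lambda)$ has index $2$ in $\Mon$. In the other cases, $\Mon$ acts on $\Lambda^\vee/\Lambda$ through a group of order at most $2$, so this index is at most $4$. Hence $[\Mon:\Gamma^1]\le2$ in all cases, and $\Gamma^1=\Mon$ for K3 surfaces.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aut}]
Every nonempty open subset of $\Delta$ contains a point $t$ with $\Lambda_t=N$. An ample class on $\cX_t$ stays algebraic over $\Delta$, and it stays ample over a small disk around $t$. Apply Theorem \ref{thm:main1} to this disk. Since $\Gamma^0$ is nontrivial, some fiber over it has an automorphism of positive entropy.
\end{proof}

We end with the verification announced in the introduction.

\begin{proof}[Proof of the claim in Example \ref{ex:intro}.(2)]
Families as in the example exist, because a general disk in the polarized deformation space avoids countably many subsets of codimension $2$. Here $\Lambda=U^{\oplus3}\oplus\Z\delta$ with $\delta^2=-6$. An isometry $g$ acts on $\Lambda^\vee/\Lambda$ by a sign $\chi(g)$, and by \cite{Mon16,Mark23}
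\[
\Mon=\{g\in\rO^+(\Lambda)\mid\det(g)\chi(g)=1\}.
\]
Let $g$ be induced by an automorphism of $\cX_t$. We show that $g$ preserves the line spanned by $\ell$ in $\Lambda/p\Lambda$. This is clear if $\Lambda_t=\Z\ell$, so assume that $\Lambda_t$ has rank $2$. The transcendental lattice $\Lambda_t^\perp$ has odd rank, so $g$ acts on it as $\pm\id$.

Suppose that $g$ has determinant $-1$ on $\Lambda_t$. Then $g=\pm s_v$ for a primitive $v\in\Lambda_t$, and for either sign the condition $g\in\Mon$ forces $\chi(s_v)=-1$. Let $d$ be the divisibility of $v$ in $\Lambda$. We have $d\mid6$ and $v^2\mid2d$. Moreover $3\mid d$, because $s_v$ acts nontrivially on the $3$-part of $\Lambda^\vee/\Lambda$. Writing $v=3x+c\delta$ with $x\in U^{\oplus3}$, we find $v^2\equiv-6\pmod{18}$, so $v^2\in\{-6,12\}$. The value $12$ would require $d=6$, which gives $v^2\equiv2\pmod4$. Thus $v^2=-6$. A nonzero multiple of such a class is effective \cite{Yos16}, so $g\ne s_v$. Also $g\neq-s_v$, since $-s_v$ reverses the positive cone. This contradiction shows that $g$ has determinant $1$ on $\Lambda_t$.

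The vector $\ell$ is isotropic in the plane $\Lambda_t/p\Lambda_t$. If the form on this plane has rank $2$, an isometry of determinant $1$ preserves each isotropic line. If it has rank $1$, there is only one isotropic line. If it is zero, the plane embeds in the $p$-part of $\Lambda_t^\vee/\Lambda_t$. As $\Lambda$ is unimodular at $p$, this is also the $p$-part of the discriminant group of $\Lambda_t^\perp$, so $g$ acts on it as $\pm\id$. In all three cases, $g$ preserves the line of $\ell$.

Finally, choose an isotropic $e\in U^{\oplus3}$ with $p\nmid(e,\ell)$, and $u\in\Lambda\cap e^\perp$ independent of $e$ and $\ell$ modulo $p$. The transvections $E_{e,ju}\in\Mon$, for $0\le j<p$, move the line of $\ell$ to $p$ distinct lines. Its stabilizer therefore has index at least $p$ in $\Mon$.
\end{proof}

\end{document}
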